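\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CM}{\mathcal M}
\newcommand{\BoC}{\mathbf C}
\newcommand{\BoZ}{\mathbf Z}
\newcommand{\BoR}{\mathbf R}
\newcommand{\BoP}{\mathbf P}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\git}{/\!\!/}

\title[Cell decompositions of quiver moduli]{Cell decompositions of weight varieties\\ and of quiver moduli with thin vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

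\begin{document}

\begin{abstract}
Reineke conjectured that every fine moduli space of stable representations of an acyclic quiver has a decomposition into affine spaces. We prove this, for all stability conditions, when the vertices of dimension at least two span a disjoint union of paths and cycles. Certain components of type $D$ are also allowed. The dimensions at these vertices are arbitrary, as are the vertices of dimension one and the arrows that meet them. It follows that, whenever semistability equals stability, the weight varieties of $\GL_n$ have cell decompositions, and so do the GIT quotients parametrizing two flags together with any number of points and hyperplanes. The proof absorbs an arrow at a vertex of dimension one into a leg of the quiver. We move the stability condition in the direction of a determinant that restricts to a linear form at every wall. The conjecture in full generality is not proved here.
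\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{Background}
Let $Q$ be a quiver without oriented cycles and $d$ an indivisible dimension vector. Let $\theta$ be a stability parameter for which semistable representations of dimension $d$ are stable. The moduli space $\CM^\theta(Q,d)$ is smooth and projective \cite{King}, and it has the usual invariants of a variety built from affine spaces. Its cycle class map is an isomorphism \cite{KW}, its point count is a polynomial \cite{ReHN}, and it is rational \cite{SchBir}. Reineke conjectured that it has a \emph{cell decomposition}, that is, a filtration by closed subvarieties whose successive differences are affine spaces \cite{ReSurvey}.

The cases known to us come from two constructions. The first uses a torus action. It covers dimension vectors with all entries at most one, for which the moduli space is toric \cite{Hille}, and examples in which the torus that rescales the arrows has isolated fixed points \cite{Weist,KiW,BF}. The second uses a normal form for framed representations that are generated by their framing \cite{ReFramed,ER}. It applies to one extreme choice of $\theta$.

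Neither construction reaches the moduli space of $k$ weighted points in $\BoP^{n-1}$ for general weights. The quiver is then a tree, so the arrow torus acts trivially. The same is true of the quotients of flag varieties by a maximal torus, known as weight varieties. The cohomology of these spaces has been computed \cite{HK,Goldin}, and they are related to each other by flips \cite{Thaddeus,DH}. A sequence of flips does not by itself give cells, because the centre of a flip need not be a union of cells.

We construct cell decompositions for a class of quiver moduli that contains these spaces, in every chamber.

\subsection{Main results}
We call $(Q,d,\theta)$ a \emph{fine triple} if it satisfies the assumptions above. A \emph{fork} is a graph that consists of a path $v_1,\dots,v_m$ and two further vertices, the \emph{prongs}, each joined to $v_m$. Two parallel arrows count as a cycle.

\begin{theorem}\label{thm:main}
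Let $(Q,d,\theta)$ be a fine triple. Consider the full subquiver on the vertices $v$ with $d_v\geq2$. Suppose that the underlying graph of each of its connected components is a path, a cycle, or a fork whose prongs meet no further arrow of $Q$. Then $\CM^\theta(Q,d)$ has a cell decomposition.
\end{theorem}

In particular, the theorem applies if each vertex of dimension at least two meets at most two arrows whose other end also has dimension at least two. There is no restriction on the size of the entries of $d$ or on the number of arrows at vertices of dimension one. The following two consequences are proved in Section~\ref{sec:config}.

\begin{corollary}\label{cor:weight}
Let $X$ be a partial flag variety of $\BoC^n$ and $T\subset\PGL_n$ a maximal torus. For every ample $T$-linearization for which semistability equals stability, $X\git T$ has a cell decomposition.
\end{corollary}

\begin{corollary}\label{cor:config}
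Let $X$ be a product of at most two partial flag varieties of a vector space $V$, or the product of a partial flag variety and two Grassmannians of $V$. Let $k,l\geq0$. For every ample linearization for which semistability equals stability, the quotient
\[
\bigl(X\times\BoP(V)^k\times\BoP(V^*)^l\bigr)\git\SL(V)
\]
has a cell decomposition.
\end{corollary}

These results rest on a reduction that is valid for every acyclic quiver. A \emph{leg} at a vertex $i$, of length $r\geq0$, is a path
\[
j_1\longrightarrow j_2\longrightarrow\cdots\longrightarrow j_r\longrightarrow i
\]
such that $j_1,\dots,j_r$ meet no other arrows. We do not count $i$ as a vertex of the leg.

\begin{theorem}[Absorption]\label{thm:absorb}
Let $(Q,d,\theta)$ be a fine triple and $a\colon p\to i$ an arrow with $d_p\leq1$. Let $\Lambda$ be a leg at $i$ that does not contain $p$. Suppose that $\CM^\eta(Q',e)$ has a cell decomposition for every fine triple $(Q',e,\eta)$ such that
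\begin{enumerate}
\item $Q'$ is obtained from $Q$ by deleting $a$ and replacing $\Lambda$ by a leg at $i$ of any length;
\item $e_v\leq d_v$ for all vertices $v$ that are not on this leg.
\end{enumerate}
Then $\CM^\theta(Q,d)$ has a cell decomposition.
\end{theorem}

Theorem~\ref{thm:main} falls short of Reineke's conjecture. For example, it says nothing about triples of complete flags in large dimension, or about general Kronecker moduli. Remark~\ref{rem:limit} explains where the method stops.

\subsection{Strategy of the proof}
In a stable representation, a leg at $i$ is a flag in the vector space at $i$, as in \cite{CB}. The arrow $a$ is a vector in the same space. On the closed locus where the vector lies in the largest proper member $F$ of the flag, we move the head of $a$ one step down the leg.

On the open complement we insert a new vertex in the leg, carrying the span of $F$ and the vector. This open set is then defined by the non-vanishing of a determinantal semi-invariant in the sense of \cite{SchSI}. We move $\theta$ along a ray in the direction given by the weight of this determinant. Along the ray the stable part of the open set can only shrink, so we may stratify by the time at which a point becomes unstable.

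As usual in variation of GIT \cite{Thaddeus,DH}, the points that leave at a wall lie in a projective bundle of extensions. The key point is that the determinant is a \emph{linear} form on each fibre. Each stratum is therefore an affine bundle over a product of two smaller moduli spaces.

When all entries of $d$ are at most one, this is deletion and contraction of an edge, organized as in a pulling triangulation of a polytope \cite{Stanley}. The leg is what keeps the induction among moduli of quivers without relations when $d_i>1$.

\subsection{Contents of the paper}
Section~\ref{sec:prelim} collects the facts about quiver moduli that we use. Section~\ref{sec:legs} puts legs in a normal form and describes the closed locus. The open locus is treated in Section~\ref{sec:walls}. The theorems and their corollaries are proved in Section~\ref{sec:proofs}.

\section{Quiver moduli and cell decompositions}\label{sec:prelim}
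\subsection{Cell decompositions}
We work over $\BoC$, and we give locally closed subsets their reduced structure. The empty variety has a cell decomposition. An \emph{affine bundle} is a Zariski locally trivial fibration whose fibre is an affine space.

\begin{lemma}\label{lem:cells}
\begin{enumerate}
\item If a closed subvariety of $X$ and its complement have cell decompositions, then so does $X$.
\item A product of two varieties with cell decompositions has one.
\item An affine bundle over a variety with a cell decomposition has one.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), concatenate the filtrations. For (2), order the products of cells lexicographically. An affine bundle over an affine variety is isomorphic to a vector bundle \cite{BCW}, and vector bundles on affine space are trivial \cite{Quillen}. So the preimage of a cell is an affine space, which gives (3).
\end{proof}

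\subsection{Stability}
All quivers are finite and have no oriented cycles. We write $R(Q,d)$ for the space of representations of dimension $d\neq0$. We put $G_d=\prod_v\GL_{d_v}$, and $PG_d$ is its quotient by the scalars. The simple representation at $v$ is $S_v$, with dimension vector $\alpha_v$.

For $\theta\in\BoR^{Q_0}$ we write $\theta(e)=\sum_v\theta_ve_v$ and $\theta(U)=\theta(\dim U)$. A representation $M$ with $\theta(M)=0$ is \emph{semistable} if $\theta(U)\leq0$ for every subrepresentation $U$. It is \emph{stable} if $\theta(U)<0$ whenever $0\neq U\neq M$. For fixed $d$ only finitely many signs are involved, so a real parameter can be replaced by an integral one.

We use the following results of King \cite{King}. The semistable representations form an abelian subcategory, closed under extensions, whose simple objects are the stable ones. For a fine triple, $\CM^\theta(Q,d)$ is smooth and projective, and it is irreducible if it is nonempty. The map $R(Q,d)^{\st}\to\CM^\theta(Q,d)$ is a principal $PG_d$-bundle, and there is a universal representation. Duality gives $\CM^\theta(Q,d)\cong\CM^{-\theta}(Q^{\mathrm{op}},d)$.

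We call $\theta$ \emph{very general} for $d$ if its kernel in $\BoZ^{Q_0}$ is $\BoZ d$. In that case the triple $(Q,d,\theta)$ is fine.

\begin{lemma}\label{lem:perturb}
Let $(Q,d,\theta)$ be fine. There are very general parameters $\theta'$, arbitrarily close to $\theta$, with the same stable locus.
\end{lemma}
\begin{proof}
Very general parameters are dense in $d^\perp$, because $d$ is indivisible. If $\theta'\in d^\perp$ is close to $\theta$, then $\theta$-stable implies $\theta'$-stable, and $\theta'$-stable implies $\theta$-semistable.
\end{proof}

\begin{lemma}\label{lem:positive}
Suppose that $b\colon j\to j'$ is the only arrow leaving $j$, and that $\theta_j>0$.
\begin{enumerate}
\item The map $M_b$ is injective for every semistable $M$.
\item If $M_b$ is injective, stability and semistability of $M$ can be tested on the subrepresentations $U$ with $U_j=M_b^{-1}(U_{j'})$.
\end{enumerate}
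\end{lemma}
\begin{proof}
The kernel of $M_b$ is a subrepresentation concentrated at $j$, which gives (1). Replacing $U_j$ by $M_b^{-1}(U_{j'})$ gives another subrepresentation. If this changes $U$, it strictly increases $\theta(U)$. This gives (2).
\end{proof}

\subsection{Reflections}
The next lemma is the standard compatibility of moduli spaces with the reflection functors of \cite{BGP}; see also \cite{Weist}. We include the short proof.

\begin{lemma}\label{lem:reflect}
Let $(Q,d,\theta)$ be fine with nonempty moduli space. Let $j$ be a sink or a source such that $d\neq\alpha_j$, and let $Q'$ be obtained by reversing the arrows at $j$. There is a fine triple $(Q',d',\theta')$, with $d'_v=d_v$ for $v\neq j$, such that $\CM^\theta(Q,d)\cong\CM^{\theta'}(Q',d')$.
\end{lemma}
\begin{proof}
By duality we may assume that $j$ is a sink. If $d_j>0$, then $S_j$ is a proper subrepresentation of a stable representation, so $\theta_j<0$. If $d_j=0$, we are free to set $\theta_j=-1$.

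Put $\Sigma_M=\bigoplus_{v\to j}M_v$, the sum being over arrows. For semistable $M$ the map $\Sigma_M\to M_j$ is surjective, since $\theta_j<0$. So $M$ amounts to a representation $N$ of $Q\setminus j$ and a subspace $K\subset\Sigma_N$, the kernel. The representation $M$ is semistable (respectively stable) if and only if the number
\begin{equation}\label{eq:reflect}
\sum_{v\neq j}\theta_v\dim U_v+\theta_j\bigl(\dim\Sigma_U-\dim(K\cap\Sigma_U)\bigr)
\end{equation}
is non-positive (respectively negative) for all subrepresentations $0\neq U\subsetneq N$.

Put $d'_j=\dim K$ and $\theta'_j=-\theta_j$. For $v\neq j$ put $\theta'_v=\theta_v+n_v\theta_j$, where $n_v$ is the number of arrows $v\to j$. A $\theta'$-semistable representation $M'$ of $Q'$ has $M'_j\to\Sigma_{M'}$ injective, so it also amounts to a pair $(N,K)$. Its stability is tested by the same number \eqref{eq:reflect}. Both moduli spaces are thus quotients of the same open subset of the product of $R(Q\setminus j,d)$ with a Grassmannian. Finally, $d'$ is indivisible because $d$ is.
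\end{proof}

\subsection{Torus fixed points}\label{sec:torus}
The torus $(\BoC^*)^{Q_1}$ acts on $\CM^\theta(Q,d)$ by rescaling the arrows. The universal abelian cover $\widehat Q$ has vertex set $Q_0\times\BoZ^{Q_1}$. It has an arrow $(v,\chi)\to(w,\chi+\epsilon_b)$ for each arrow $b\colon v\to w$ and each $\chi$, where $\epsilon_b$ is the basis vector indexed by $b$. We need two results.

The first is due to Weist \cite{Weist}; see also \cite{BF}. Every component of the fixed locus is isomorphic to a moduli space of $\widehat\theta$-stable representations of $\widehat Q$. Here $\widehat\theta_{(v,\chi)}=\theta_v$, and the dimension vector $\widehat d$ is finitely supported with $\sum_\chi\widehat d_{(v,\chi)}=d_v$.

The second is due to Bia\l ynicki-Birula \cite{BB1,BB2}. A smooth projective variety with a torus action has a filtration by closed subvarieties whose successive differences are affine bundles over the components of the fixed locus.

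\section{Quivers with legs}\label{sec:legs}
\subsection{Arms and strict legs}
An \emph{arm} at $i$ is defined in the same way as a leg, except that its arrows may have any orientation.

\begin{lemma}\label{lem:arm}
Let $(Q,d,\theta)$ be fine with nonempty moduli space, and consider an arm at $i$ that does not contain the support of $d$. The arm can be turned into a leg without changing the moduli space, and without changing $Q$ or $d$ away from the arm. The new triple is fine.
\end{lemma}
\begin{proof}
Write the arm as $j_1,\dots,j_r$ and put $j_{r+1}=i$. Let $u$ be minimal such that the arrow between $j_u$ and $j_{u+1}$ points towards $j_u$. Apply Lemma~\ref{lem:reflect} at $j_u,j_{u-1},\dots,j_1$ in this order. Each of these vertices is a sink when its turn comes. Afterwards the first $u$ arrows point towards $i$. Repeat.
\end{proof}

A leg at $i$ is \emph{strict} for $(d,\theta)$ if
\[
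0<d_{j_1}<\cdots<d_{j_r}<d_i\qquad\text{and}\qquad\theta_{j_1},\dots,\theta_{j_r}>0 .
\]
For $r=0$ this means that $d_i>0$. By Lemma~\ref{lem:positive}, the maps along a strict leg are injective in every semistable representation.

\begin{lemma}\label{lem:strict}
Let $(Q,d,\theta)$ be fine with nonempty moduli space, and suppose that $d_i>0$. A leg at $i$ can be replaced by a strict leg without changing the moduli space, and without changing $Q$ or $d$ away from the leg. The new triple is fine.
\end{lemma}
\begin{proof}
Let $M$ be stable. Its restriction to $j_1\to\cdots\to j_r\to j_{r+1}=i$ is a direct sum of interval modules. An interval that does not contain $i$ would be a proper direct summand of $M$. Hence all maps along the leg are injective, and the dimensions increase weakly. Delete the vertices of the leg that have dimension zero, and put $d_{j_0}=0$.

If $d_{j_{u-1}}<d_{j_u}$ with $u\leq r$, then $S_{j_u}$ is a proper quotient of $M$, so $\theta_{j_u}>0$. Thus the leg is strict if its dimensions increase strictly up to $d_i$.

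Otherwise, let $u\geq1$ be minimal with $d_{j_u}=d_{j_{u+1}}$. Then $\theta_{j_u}>0$, so the arrow $j_u\to j_{u+1}$ is invertible in every semistable representation. Contract this arrow, and give the resulting vertex the parameter $\theta_{j_u}+\theta_{j_{u+1}}$. By Lemma~\ref{lem:positive}(2), this preserves stability and semistability. Repeat with the shorter leg.
\end{proof}

\subsection{The closed stratum}\label{sec:closed}
For the rest of this section and in Section~\ref{sec:walls}, we fix a fine triple $(Q,d,\theta)$, an arrow $a\colon p\to i$ with $d_p=1$, and a strict leg of length $r$ at $i$ that does not contain $p$. Write $f=j_r$. If $r=0$, all vector spaces and dimensions indexed by $f$ are understood to be zero.

For stable $M$ we regard $M_f$ as a subspace of $M_i$. Let
\[
\CM^\theta(Q,d)^\circ\subset\CM^\theta(Q,d)
\]
be the open subset on which $M_a(M_p)\not\subset M_f$.

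\begin{lemma}\label{lem:closed}
Let $Q_a$ be obtained from $Q$ by moving the head of $a$ to $f$ if $r\geq1$, and by deleting $a$ if $r=0$. Then $(Q_a,d,\theta)$ is fine, and the complement of $\CM^\theta(Q,d)^\circ$ is isomorphic to $\CM^\theta(Q_a,d)$.
\end{lemma}
\begin{proof}
This is clear for $r=0$, so let $r\geq1$. For both quivers, semistability forces $M_f\to M_i$ to be injective. On the open sets where this map is injective, composition with it is a $G_d$-equivariant closed embedding of the representations of $Q_a$ into those of $Q$. Its image is the locus $M_a(M_p)\subset M_f$. The subrepresentations with $U_f=U_i\cap M_f$ are the same for the two quivers. By Lemma~\ref{lem:positive}(2), the two notions of stability agree, and so do the two notions of semistability.
\end{proof}

\section{Wall-crossing along a determinant}\label{sec:walls}
\subsection{The inserted vertex}
Define a quiver $Q^+$ by inserting a new vertex $g$ between $f$ and $i$ and moving the head of $a$ to $g$:
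\[
j_1\longrightarrow\cdots\longrightarrow j_r=f\longrightarrow g\longrightarrow i,\qquad a\colon p\longrightarrow g .
\]
Extend $d$ to $d^+$ by $d^+_g=d_f+1$. Note that $d_g^+\leq d_i$.

If $r\geq1$, let $Q^-$ be obtained from $Q^+$ by removing $f$, so that $j_1\to\cdots\to j_{r-1}\to g$ is a leg at $g$. Let $d^-$ be the restriction of $d^+$ to $Q^-$.

\begin{proposition}\label{prop:open}
The variety $\CM^\theta(Q,d)^\circ$ has a filtration by closed subvarieties in which each nonempty successive difference is an affine bundle over a variety of one of the following two kinds.
\begin{enumerate}
\item A product $\CM^\eta(Q^+,x)\times\CM^\eta(Q^+,y)$. Here both triples are fine, $x+y=d^+$, $y_p=0$ and $x_g\leq d_f$.
\item For $r\geq1$, an open set $\CM^\eta(Q^-,d^-)^\circ$, formed with respect to $a\colon p\to g$ and the leg $j_1,\dots,j_{r-1}$ at $g$. Here the triple is fine and the leg is strict.
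\end{enumerate}
\end{proposition}

The proof occupies the rest of this section. By Lemma~\ref{lem:perturb} we may assume that $\theta$ is very general, keeping the leg strict. Extend it by $\theta_g=0$, and put
\[
\delta(e)=e_g-e_f-e_p,\qquad\theta_t=\theta+t\delta\quad(t\in\BoR).
\]
Then $\theta_t(d^+)=0$ for all $t$. Suppose that an integral vector $e$ satisfies $\theta_t(e)=\delta(e)=0$. Then $\theta(e)=0$, so $e$ agrees away from $g$ with a multiple of $d$, and $e_g$ is determined by $\delta(e)=0$. Hence, for every $t$,
\begin{equation}\label{eq:lattice}
\{e\in\BoZ^{Q_0^+}:\theta_t(e)=\delta(e)=0\}=\BoZ d^+ .
\end{equation}

Let $R^\circ\subset R(Q^+,d^+)$ be the open subset on which $M_f\oplus M_p\to M_g$ is an isomorphism. For $M\in R^\circ$ and a subrepresentation $U$, the map $U_f\oplus U_p\to U_g$ is injective. Therefore
\begin{equation}\label{eq:monotone}
\delta(U)\geq0 .
\end{equation}
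For $t>0$ let $\Omega_t\subset R^\circ$ be the open set of $\theta_t$-stable representations. By \eqref{eq:monotone}, $\Omega_t$ shrinks as $t$ increases.

Call $t$ a \emph{wall} if $\theta_t(e)=0$ for some $0<e<d^+$. There are finitely many walls, by \eqref{eq:lattice}. The set $\Omega_t$ is constant between walls. At a wall it equals $\Omega_{t'}$ for $t'$ slightly larger. We write $\Omega_{t-}$ for $\Omega_{t'}$ with $t'$ slightly smaller than $t$.

\begin{lemma}\label{lem:start}
For small $t>0$ we have $\Omega_t/PG_{d^+}\cong\CM^\theta(Q,d)^\circ$.
\end{lemma}
\begin{proof}
For $t>0$ the parameter at $g$ is positive, so $M_g\to M_i$ is injective on $\Omega_t$. Consider all $M\in R^\circ$ for which this map is injective. Forgetting $g$ and composing arrows gives a representation $\overline M$ of $Q$ for which $\overline M_f\oplus\overline M_p\to\overline M_i$ is injective. The map $M\mapsto\overline M$ is a principal $\GL_{d_g^+}$-bundle over the space of such representations.

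Forgetting $g$ maps the subrepresentations of $M$ onto those of $\overline M$ and preserves $\theta$. Since $M_f\oplus M_p\cong M_g\subset M_i$, only $0$ maps to $0$ and only $M$ maps to $\overline M$. So $\overline M$ is $\theta$-stable if and only if $M$ is $\theta_0$-stable. By \eqref{eq:monotone}, this holds if and only if $M$ is $\theta_t$-stable for small $t>0$.
\end{proof}

The sets $\Omega_t$ therefore descend to a decreasing family of open subsets of $\CM^\theta(Q,d)^\circ$. We follow this family for $0<t<T$, where $T=\theta_f$ if $r\geq1$ and $T=\infty$ if $r=0$. In this range the parameter $\theta_f-t$ at $f$ is positive. By Lemma~\ref{lem:positive},
\begin{equation}\label{eq:inj}
N_f\to N_g\ \text{ is injective for every $\theta_t$-semistable representation $N$ of $Q^+$},
\end{equation}
whatever its dimension vector.

\subsection{The destabilizing subrepresentation}
Fix a wall $0<t<T$ for which $Z_t=\Omega_{t-}\setminus\Omega_t$ is nonempty.

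\begin{lemma}\label{lem:wall}
There is a decomposition $d^+=x+y$ with $\theta_t(x)=\theta_t(y)=0$ and
\begin{equation}\label{eq:xy}
x_p=1,\qquad x_g=x_f,\qquad y_p=0,\qquad y_g=y_f+1,
\end{equation}
which has the following properties.
\begin{enumerate}
\item Every $M\in Z_t$ has a unique subrepresentation $Y$ of dimension $y$. Both $Y$ and $X=M/Y$ are $\theta_t$-stable.
\item Conversely, if $M\in R^\circ$ is an extension of a $\theta_t$-stable $X$ of dimension $x$ by a $\theta_t$-stable $Y$ of dimension $y$, then $M\in Z_t$.
\item The triples $(Q^+,x,\theta_t)$ and $(Q^+,y,\theta_t)$ are fine.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $M\in Z_t$. It is $\theta_t$-semistable by continuity, and it is not $\theta_t$-stable. Let $Y$ be any nonzero proper subrepresentation with $\theta_t(Y)=0$, and put $X=M/Y$. Since $M$ is stable just before the wall, $\delta(Y)\geq1$. The quotient $X$ is $\theta_t$-semistable, so \eqref{eq:inj} gives
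\[
\delta(Y)=-\delta(X)=\dim X_p-(\dim X_g-\dim X_f)\leq1 .
\]
Hence equality holds, and $x=\dim X$ and $y=\dim Y$ satisfy \eqref{eq:xy}.

By \eqref{eq:lattice}, there is at most one integral vector $y$ with $\theta_t(y)=0$, $\delta(y)=1$ and $y_p=0$. So $y$ depends only on $t$, and every nonzero proper subrepresentation of $M$ on which $\theta_t$ vanishes has dimension $y$. It follows that $Y$ and $X$ are stable. If $Y'\neq Y$ also had dimension $y$, then $\theta_t$ would vanish on the larger subrepresentation $Y+Y'$. This would force $Y+Y'=M$, which is impossible because $y_p=0$. This proves (1).

In (2), the representation $M$ is $\theta_t$-semistable and not $\theta_t$-stable. If $0\neq U\subsetneq M$ and $\theta_t(U)=0$, then $\delta(U)>0$ by \eqref{eq:lattice} and \eqref{eq:monotone}. So $M$ is stable just before the wall.

For (3), the vectors $x$ and $y$ are indivisible by \eqref{eq:xy}. Suppose that a semistable representation of dimension $x$ or $y$ is not stable. It is then an extension of two nonzero semistable representations. By \eqref{eq:inj}, the dimension vector $e$ of each has $e_g-e_f\geq0$. The sum of $e_g-e_f$ and $e_p$ over the two factors is $1$, by \eqref{eq:xy}. So one factor has $e_g=e_f$ and $e_p=0$. Then $\delta(e)=0$, and \eqref{eq:lattice} gives $e=0$, a contradiction.
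\end{proof}

\subsection{The strata}
\begin{lemma}\label{lem:stratum}
The quotient $Z_t/PG_{d^+}$ is an affine bundle over $\CM^{\theta_t}(Q^+,x)\times\CM^{\theta_t}(Q^+,y)$.
\end{lemma}
\begin{proof}
Let $X$ and $Y$ be $\theta_t$-stable of dimensions $x$ and $y$. They are not isomorphic, so $\Hom(X,Y)=\Hom(Y,X)=0$.

Let $\widetilde Z$ be the scheme of pairs $(M,Y)$ with $M\in\Omega_{t-}$ and $Y\subset M$ of dimension $y$. It is open in a vector bundle over a product of Grassmannians, so it is smooth. It is proper over $\Omega_{t-}$ with image $Z_t$. By Lemma~\ref{lem:wall}(1), each nonempty fibre is a single point, whose tangent space is $\Hom(Y,M/Y)=0$. Hence $\widetilde Z\to Z_t$ is an isomorphism.

On the product of the two moduli spaces, the universal representations give a map of vector bundles with fibres
\[
\bigoplus_v\Hom(X_v,Y_v)\longrightarrow\bigoplus_{b\colon v\to w}\Hom(X_v,Y_w).
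\]
It is injective on each fibre, with cokernel $\Ext^1(X,Y)$. So these Ext groups form a vector bundle $\mathcal E$.

Write $\widetilde Z$ in terms of block triangular matrices. Taking the quotient first by the unipotent radical of the block triangular group and then by its Levi factor, and using Lemma~\ref{lem:wall}(2), we identify $\widetilde Z/PG_{d^+}$ with an open subset of $\BoP(\mathcal E)$. It consists of the classes of those extensions that lie in $R^\circ$.

We determine this open subset. By \eqref{eq:inj} and \eqref{eq:xy}, the map $X_f\to X_g$ is an isomorphism and $Y_f\to Y_g$ is injective. So the spaces
\[
K=\ker(X_f\oplus X_p\to X_g),\qquad C=\operatorname{coker}(Y_f\to Y_g)
\]
are lines, and $K$ projects isomorphically onto $X_p$. Let $M$ be the extension with class $\varepsilon$. The snake lemma gives a connecting map $\partial_\varepsilon\colon K\to C$, which depends linearly on $\varepsilon$. The map $M_f\oplus M_p\to M_g$ is an isomorphism if and only if $\partial_\varepsilon\neq0$.

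Every element of $\Hom(K,C)$ arises from a cocycle that is supported on the arrow $a$. Thus $\partial$ is a surjection from $\mathcal E$ onto a line bundle. Our open subset is $\BoP(\mathcal E)\setminus\BoP(\ker\partial)$, which is an affine bundle.
\end{proof}

Since $x_g=x_f\leq d_f$, these strata are of kind (1) in Proposition~\ref{prop:open}.

\subsection{The end of the ray}
Suppose first that $r=0$. For $M\in R^\circ$, let $U$ be the subrepresentation generated by $M_g$. There are no oriented cycles, so $U_p=0$ and $\delta(U)=1$. Hence $\theta_t(U)>0$ for large $t$, uniformly in $M$. So $\Omega_t$ is eventually empty, and the proposition is proved in this case.

Suppose now that $r\geq1$. It remains to describe the open stratum $\Omega_{T-}$. The parameter $\theta_T$ vanishes at $f$. Let $\eta$ be its restriction to $Q^-$. Since $\theta_T(\alpha_f)=0$ and $\delta(\alpha_f)=-1$, equation \eqref{eq:lattice} shows that the kernel of $\theta_T$ in $\BoZ^{Q_0^+}$ is $\BoZ d^++\BoZ\alpha_f$. So $\eta$ is very general for $d^-$. The leg $j_1,\dots,j_{r-1}$ at $g$ is strict for $(d^-,\eta)$.

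\begin{lemma}\label{lem:end}
The quotient $\Omega_{T-}/PG_{d^+}$ is an affine bundle over $\CM^\eta(Q^-,d^-)^\circ$.
\end{lemma}
\begin{proof}
For $M\in R^\circ$, let $M^-$ be the representation of $Q^-$ obtained by forgetting $f$ and composing arrows. The map $U\mapsto U^-$ from subrepresentations of $M$ to those of $M^-$ is surjective, and $\theta_T(U)=\eta(U^-)$. We claim that $M\in\Omega_{T-}$ if and only if $M^-$ is $\eta$-stable.

If $M\in\Omega_{T-}$, then $M$ is $\theta_T$-semistable. So $M^-$ is $\eta$-semistable, and hence stable.

Conversely, let $M^-$ be stable and let $0\neq U\subsetneq M$. We have $U^-\neq0$, because $M_f\to M_g$ is injective. If $U^-\neq M^-$, then $\theta_T(U)<0$. If $U^-=M^-$, then $U_f\neq M_f$, so that $\theta_T(U)=0$ and $\delta(U)>0$. In both cases $\theta_t(U)<0$ for $t<T$. This proves the claim.

Let $N$ be a stable representation of $Q^-$, and let $F'\subset N_g$ be the image of the leg, with $F'=0$ if $r=1$. To lift $N$ to $R^\circ$, up to a change of basis at $f$, is to choose a hyperplane in $N_g$ that contains $F'$ and is complementary to $N_a(N_p)$. Such a hyperplane exists exactly when $N\in\CM^\eta(Q^-,d^-)^\circ$. The choices are then the splittings of the inclusion of the line $N_p$ into $N_g/F'$. In families, these form a torsor under a vector bundle.
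\end{proof}

This stratum is of kind (2), and the proof of Proposition~\ref{prop:open} is complete. \qed

\section{Proofs of the main results}\label{sec:proofs}
\subsection{The absorption theorem}
\begin{proof}[Proof of Theorem~\ref{thm:absorb}]
Call the datum $(Q,d,\theta,a,\Lambda)$ \emph{good} if it satisfies the hypotheses of the theorem. Starting from a good datum, make the following changes:
\begin{itemize}
\item replace $\Lambda$ by another leg $\Lambda'$ at $i$;
\item move the head of $a$ to a vertex $i'\in\Lambda'\cup\{i\}$, and take the part of $\Lambda'$ before $i'$ as the distinguished leg;
\item choose any fine triple on the resulting quiver whose dimension vector is at most $d$ away from $\Lambda'$.
\end{itemize}
The new datum is again good. Indeed, once $a$ is deleted, any leg at $i'$ together with the rest of $\Lambda'$ forms a leg at $i$. All the data in which $a$ appears below are obtained in this way.

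We prove the theorem for all good data, by induction on the dimension $h=d_i$ at the head of $a$. If $h=0$ or $d_p=0$, we may delete $a$, and the hypothesis applies. So let $h\geq1$, and assume the theorem for smaller values of $h$.

We first show that $\CM^\theta(Q,d)^\circ$ has a cell decomposition for every good datum with $d_p=1$, a strict leg, and $d_i\leq h$. We use a second induction, on the length $r$ of the leg, and we apply Proposition~\ref{prop:open}.

Consider a base of kind (1). The factor $\CM^\eta(Q^+,y)$ has $y_p=0$, so we may delete $a$ and apply the hypothesis. In the factor $\CM^\eta(Q^+,x)$, the head of $a$ has dimension $x_g\leq d_f<h$, so the first induction applies.

A base of kind (2) occurs only for $r\geq1$. It has a strict leg of length $r-1$, and the head of $a$ has dimension $d_f+1\leq h$. So the second induction applies. By Lemma~\ref{lem:cells}, $\CM^\theta(Q,d)^\circ$ has a cell decomposition.

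Now take a good datum with $d_p=1$, $d_i=h$ and nonempty moduli space. By Lemma~\ref{lem:strict} we may assume that its leg is strict. We have just treated the open subset $\CM^\theta(Q,d)^\circ$. By Lemma~\ref{lem:closed}, its complement is $\CM^\theta(Q_a,d)$. In $Q_a$ the arrow $a$ is either absent or has a head of dimension $d_f<h$. So the complement also has a cell decomposition, and Lemma~\ref{lem:cells}(1) finishes the proof.
\end{proof}

\subsection{Paths, forks and cycles}
\begin{proposition}\label{prop:paths}
Let $(Q,d,\theta)$ be fine. Let $B$ be a set of vertices such that $d_v\leq1$ for $v\notin B$. Suppose that each connected component of the full subquiver $Q_B$ on $B$ is a path, or a fork whose prongs meet no further arrow of $Q$. Then $\CM^\theta(Q,d)$ has a cell decomposition.
\end{proposition}
\begin{proof}
We use induction on the number of arrows of $Q$ that are not in $Q_B$. We may assume that the moduli space is nonempty. If there are no such arrows, then $Q$ is a disjoint union of Dynkin quivers. It has finitely many representations of dimension $d$ up to isomorphism, so the moduli space is a point.

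Suppose that there is an arrow outside $Q_B$. If no arrow joins $B$ to its complement, we add one endpoint of this arrow to $B$. This creates a new one-vertex component and does not change the number of arrows outside $Q_B$. So we may assume that some component of $Q_B$ is joined to the complement of $B$.

Let $v_1,\dots,v_m$ be the path of this component, with the prongs attached to $v_m$ in the case of a fork. Let $i=v_k$ be the first of these vertices that is joined to some $p\notin B$, by an arrow $a$. Then $v_1,\dots,v_{k-1}$ form an arm at $i$.

If $d_p=0$, we delete $a$ and apply the induction hypothesis. Otherwise $d_p=1$. After passing to the opposite quiver if necessary, $a$ points from $p$ to $i$. By Lemma~\ref{lem:arm} we may assume that the arm is a leg.

Every triple $(Q',e,\eta)$ in the hypothesis of Theorem~\ref{thm:absorb} satisfies the assumptions of the present proposition, with the new leg included in $B$. It has one fewer arrow outside $Q_B$. So its moduli space has a cell decomposition by induction, and Theorem~\ref{thm:absorb} applies.
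\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\theta$ is very general. By Section~\ref{sec:torus} and Lemma~\ref{lem:cells}, it suffices to treat the fixed components $\CM^{\widehat\theta}(\widehat Q,\widehat d)$. Here we restrict $\widehat Q$ to the support of $\widehat d$. This is a finite quiver without oriented cycles. A vector $0<\widehat e<\widehat d$ projects to a vector $0<e<d$, so $\widehat\theta(\widehat e)\neq0$. Hence the triple is fine.

Let $B$ be the set of vertices in the support that lie over vertices with $d_v\geq2$. Outside $B$, the entries of $\widehat d$ are at most one. The preimage in $\widehat Q$ of a path or a fork is a disjoint union of copies of it. The preimage of a cycle is a disjoint union of infinite paths. Restricting to the support leaves finite paths and forks, and the condition on the prongs is preserved. So Proposition~\ref{prop:paths} applies.
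\end{proof}

\subsection{Weight varieties and configurations}\label{sec:config}
\begin{proof}[Proof of Corollary~\ref{cor:weight}]
View $X$ as the variety of chains of quotients $\BoC^n\to N_1\to\cdots\to N_s$. Take the quiver that consists of the path $N_1\to\cdots\to N_s$ and $n$ vertices of dimension one, each with one arrow to $N_1$.

The quotient of its representation space by $\prod_u\GL(N_u)$, with negative parameters at all $N_u$, is $X$. These parameters give all ample classes on $X$. The parameters at the remaining vertices give the $T$-linearizations. Taking the quotient in two stages identifies $X\git T$ with the moduli space of a fine triple. Apply Proposition~\ref{prop:paths} with $B=\{N_1,\dots,N_s\}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:config}]
Take the star-shaped quiver with central vertex $V$ and one leg for each factor of the product. The ample class gives a positive weight $w_F$ to each subspace $F$ in the configuration. Use these weights as parameters on the legs, and determine the parameter at the centre by $\theta(d)=0$.

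By Lemma~\ref{lem:positive}, the semistable representations have injective legs. Stability becomes the condition
\[
\frac{\sum_Fw_F\dim(U\cap F)}{\dim U}<\frac{\sum_Fw_F\dim F}{\dim V}\qquad(0\neq U\subsetneq V).
\]
This is Mumford's criterion \cite{MFK}, so the two quotients agree.

If $k=l=0$, the quiver is Dynkin, and the quotient is empty or a point. Otherwise $d$ is indivisible, and the triple is fine. We may assume that the quotient is nonempty. By Lemma~\ref{lem:reflect}, the leaf of each hyperplane can be replaced by a sink of dimension one. Apply Proposition~\ref{prop:paths}, taking for $B$ the centre together with the legs of $X$. This is a path in the first case, and a fork whose prongs are the two Grassmannians in the second.
\end{proof}

\begin{remark}\label{rem:limit}
The hypothesis $d_p=1$ is what gives the bound $\delta(Y)\leq1$ in Lemma~\ref{lem:wall}. If $d_p\geq2$, the determinant at a wall can have size two or more. The fibre of a stratum can then be the complement of a quadric in $\BoP^3$, that is $\PGL_2$. This variety has no cell decomposition, since its class in the Grothendieck ring is $\mathbf L^3-\mathbf L$. The remaining cases of Reineke's conjecture therefore need a different stratification.
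\end{remark}

\end{document}
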